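\documentclass[10pt]{article}
\usepackage{amsfonts, amssymb, amsthm, amsmath, mathtools, fullpage}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ah}{A_1^{\rm hom}}
\newcommand{\wts}{\xrightharpoonup{2}}
\newcommand{\sts}{\xrightarrow{2}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\sc A short proof of spectral convergence\\ for high-contrast random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
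\maketitle

\begin{abstract}
Cherdantsev, Cherednichenko and Vel\v{c}i\'c proved that the spectra of elliptic operators describing a bounded medium with random soft inclusions converge almost surely to the spectrum of a two-scale limit operator. We give a short self-contained proof of this theorem, including the two-scale convergence of resolvents and the compactness of eigenfunctions. The inverse operator is split into the Green operator of the inclusions and a part with a compact limit, and the measurable construction of eigenfunctions is replaced by an application of the Stone--Weierstrass theorem. Only the basic geometric assumption of the original paper is needed.
\end{abstract}

\section{Introduction}

A composite whose constituents differ greatly in stiffness can respond to waves in a way that none of them does alone. The standard model consists of soft inclusions, of size $\e$ and stiffness $\e^2,$ in a matrix whose stiffness is of order one. With this scaling the eigenfrequencies of the inclusions remain finite as $\e\to0,$ and so they survive homogenisation. For periodic media, V.~V.~Zhikov \cite{Zh00,Zh05} identified the limit as a self-adjoint operator acting on functions of a slow and a fast variable, and proved the convergence of spectra.

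The corresponding theorem for random media in a bounded domain is due to Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV19}. It states that the spectra of the operators $\A^\e(\omega)$ converge almost surely, in the Hausdorff sense, to the spectrum of a deterministic two-scale operator $\A.$ The longest part of their proof identifies the spectrum of a Dirichlet Laplacian $-\Delta_\OO$ on the probability space with the closure of the union of the spectra of individual inclusions. This is done by constructing eigenfunctions that depend measurably on $\omega,$ under uniform bounds on the boundary layers of the inclusions and on the suprema of their eigenfunctions. The relation $\Sp(-\Delta_\OO)\subseteq\Sp\A$ is a further hypothesis, which is verified for examples. The same authors later removed this hypothesis for uniformly Lipschitz, uniformly separated inclusions by a detailed analysis of $\Sp\A,$ and showed that in the whole space the limit of the spectra can be larger than $\Sp\A,$ see \cite{CCV21}. Elliptic systems are treated in \cite{CaCV26}. In \cite{BDG25} the resolvent problem is homogenised under weaker geometric conditions, but spectra are not studied.

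In this article we prove the theorem of \cite{CCV19} by a shorter route, without any of the additional hypotheses just mentioned. The starting point is an exact splitting of the inverse operator,
\[
(\A^\e)^{-1}=B^\e+K^\e,
\]
where $B^\e$ solves the Dirichlet problem in each inclusion and $K^\e$ is bounded from $L^2$ to $W^{1,2}_0$ uniformly in $\e.$ The two terms converge separately, to operators $B$ and $K,$ the second of which is compact. Everything then follows from the functional calculus for bounded operators, once it is known that $\Sp B^\e\subseteq\Sp B.$ For this we observe that a continuous function $\psi$ with $\psi(B)=0,$ when applied to the Green operator of an inclusion, annihilates the realisations of stationary fields. The latter are dense in $L^2$ of the inclusion, by the Stone--Weierstrass theorem. No eigenfunction has to be selected, and no two-scale compactness theorem is used.

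Several ingredients have predecessors. Subtracting from a solution its harmonic extension into the inclusions, and proving strong two-scale compactness of eigenfunctions, are steps of Zhikov's method that \cite{CCV19} also follows. The passage from convergence of operators to approximation of the limit spectrum is likewise from \cite{Zh00,Zh05}. In the periodic case, Fu \cite{Fu23} studies eigenvalues through an approximation of $(\A^\e)^{-1},$ due to Fu and Jing, by the sum of $B^\e$ and the homogenised Green operator; this is the closest precedent for our use of the splitting. A related approximation for random media appears in \cite{BDG25}. The limit of $K^\e$ is essentially the classical homogenisation theorem for perforated domains \cite[Chapter 8]{ZKO94}, which we prove by the method of oscillating test functions \cite{MT97}. We have not met the density argument of Section \ref{sec:inclusions} in the literature on this problem.

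The paper is arranged as follows. Section \ref{sec:twoscale} contains the probabilistic preliminaries and a lemma on two-scale convergence of operators. In Section \ref{sec:problem} we formulate the problem and split the inverse, and in Section \ref{sec:limit} we pass to the limit in both terms. Section \ref{sec:inclusions} deals with the spectra of the inclusions. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:spectra}. Section \ref{sec:beta} recovers the description of $\Sp\A$ by the Zhikov function. Theorems \ref{thm:resolvent}, \ref{thm:inclusions} and \ref{thm:main} contain, respectively, Theorem 4.4, Theorem 5.6 and the results of Section 6 of \cite{CCV19}, in the numbering of the preprint.

We end with some notation. Functions are real-valued, $S\subset\R^n$ is a bounded domain, and $\e$ tends to zero along an arbitrary sequence. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the $L^2$ space at hand, $\chi_E$ for the indicator of a set $E,$ and $|E|$ for Lebesgue measure. The Dirichlet Laplacian on an open set $U$ is $-\Delta_U,$ and $\Sp$ stands for the spectrum. Functions on a subset are extended by zero. A ball is called rational if its centre and radius are rational. Constants $C$ may depend on $\omega,$ but not on $\e.$

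\section{Stochastic two-scale convergence of operators}\label{sec:twoscale}

\subsection{Probability setting}

Let $(\Omega,\mathcal F,P)$ be a complete probability space for which $L^2(\Omega)$ is separable. Let $(T_x)_{x\in\R^n}$ be an ergodic group of measure-preserving bijections of $\Omega,$ with $(x,\omega)\mapsto T_x\omega$ measurable. We put $\langle f\rangle:=\int_\Omega f\,dP,$ and denote the realisations of a function $f$ and a set $E$ by
\[
f_\omega(x):=f(T_x\omega),\qquad E_\omega:=\{x\in\R^n: T_x\omega\in E\}.
\]
By Fubini's theorem, for every ball $Q$ one has
\begin{equation}\label{fubini}
\int_\Omega\|f_\omega\|^2_{L^2(Q)}\,dP(\omega)=|Q|\,\|f\|^2,\qquad f\in L^2(\Omega).
\end{equation}
Let $D=(D_1,\dots,D_n)$ consist of the generators of the unitary groups $f\mapsto f\circ T_{te_j}$ on $L^2(\Omega).$ The intersection of their domains is the Hilbert space $W^{1,2}(\Omega).$ For measurable $E\subseteq\Omega,$ its closed subspace of functions vanishing a.e.\ outside $E$ is denoted by $W^{1,2}_0(E).$

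We use two standard facts, see \cite[Chapter 7]{ZKO94} and, for the first, \cite[Lemma A.7]{DG16}. If $v\in W^{1,2}(\Omega),$ then for a.e.\ $\omega$ one has $v_\omega\in W^{1,2}_{\rm loc}(\R^n)$ and $\nabla v_\omega=(Dv)_\omega.$ If $f\in L^p(\Omega),$ $p=1,2,$ then for a.e.\ $\omega$
\begin{equation}\label{ergodic}
f_\omega(\cdot/\e)\rightharpoonup\langle f\rangle\quad\text{weakly in }L^p_{\rm loc}(\R^n),
\end{equation}
which is the ergodic theorem. These facts, and the next lemma, will be applied to countably many functions only. Hence a single set of full measure serves for all the convergence statements below.

\begin{lemma}\label{lem:transfer}
Let $E\subseteq\Omega$ be a measurable set such that $E_\omega$ is open for a.e.\ $\omega.$ Suppose that $q\in L^2(\Omega)^n$ and $f\in L^2(\Omega)$ satisfy $\langle q\cdot Dv\rangle=\langle fv\rangle$ for all $v\in W^{1,2}_0(E).$ Then, for a.e.\ $\omega,$ one has $-\dv q_\omega=f_\omega$ in $E_\omega$ in the sense of distributions.
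\end{lemma}

\begin{proof}
Fix a ball $Q$ and $\phi\in C_0^\infty(Q).$ The set $\Omega_Q:=\{\omega:|Q\setminus E_\omega|=0\}$ is measurable by Fubini's theorem. For $g\in L^2(\Omega)$ vanishing outside $\Omega_Q,$ put
\[
v(\omega):=\int_{\R^n}\phi(x)g(T_{-x}\omega)\,dx.
\]
Replacing $\omega$ by $T_y\omega$ replaces $\phi$ by $\phi(\cdot+y).$ Thus $v\in W^{1,2}(\Omega),$ and $Dv$ is given by the same formula with $\nabla\phi$ in place of $\phi.$ By the invariance of $P,$
\[
\langle vh\rangle=\int_\Omega g(\omega)\int_Q\phi\,h_\omega\,dx\,dP(\omega)\qquad\forall h\in L^2(\Omega).
\]
The right-hand side is zero whenever $h$ vanishes on $E,$ so $v\in W^{1,2}_0(E).$ The hypothesis now reads
\[
\int_\Omega g(\omega)\int_Q\bigl(q_\omega\cdot\nabla\phi-f_\omega\phi\bigr)\,dx\,dP(\omega)=0,
\]
and therefore the inner integral vanishes for a.e.\ $\omega\in\Omega_Q.$ Let $Q$ run over the rational balls and $\phi$ over a countable $W^{1,2}$-dense subset of $C_0^\infty(Q).$ For a.e.\ $\omega,$ the equation then holds in each rational ball contained in $E_\omega,$ and these balls cover $E_\omega.$
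\end{proof}

\subsection{Definitions and functional calculus}

Put $\HH:=L^2(S\times\Omega),$ and regard $L^2(S)$ as the subspace of functions independent of $\omega.$ Fix a countable dense set $\mathcal D\subset L^2(\Omega)$ containing $1.$ The test functions are the finite sums of products $\eta(x)f(\omega),$ where $\eta\in C_0^\infty(S)$ and $f\in\mathcal D;$ they are dense in $\HH.$ For a test function $F,$ put $J^\e F(x):=F(x,T_{x/\e}\omega).$ By \eqref{ergodic}, for a.e.\ $\omega$ and all test functions $F,F',$
\begin{equation}\label{J}
J^\e F\rightharpoonup\langle F\rangle\ \text{ in }L^2(S),\qquad (J^\e F,J^\e F')\to(F,F').
\end{equation}
We fix such an $\omega.$ The following is the convergence used in \cite{CCV19}, which goes back to \cite{ZP06}; as in \cite{CCV21}, the random factors of the test functions form a countable set.

\begin{definition}
A bounded sequence $(u^\e)$ in $L^2(S)$ converges weakly two-scale to $u\in\HH,$ written $u^\e\wts u,$ if $(u^\e,J^\e F)\to(u,F)$ for all test functions $F.$ It converges strongly two-scale, $u^\e\sts u,$ if also $\|u^\e\|\to\|u\|.$
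\end{definition}

By \eqref{J} and density, adding countably many functions to $\mathcal D$ affects only the exceptional set of $\omega.$ Three further properties are immediate from \eqref{J} and the fact that $1\in\mathcal D$:
\begin{equation}\label{basic}
J^\e F\sts F;\qquad u^\e\to u\text{ in }L^2(S)\ \Longrightarrow\ u^\e\sts u;\qquad
u^\e\wts u\ \Longrightarrow\ u^\e\rightharpoonup\langle u\rangle\text{ in }L^2(S).
\end{equation}
If $v^\e\sts v,$ expanding the square gives $\|v^\e-J^\e F\|\to\|v-F\|.$ Taking $F$ close to $v,$ we obtain
\begin{equation}\label{product}
u^\e\wts u,\quad v^\e\sts v\quad\Longrightarrow\quad(u^\e,v^\e)\to(u,v).
\end{equation}

Let $R^\e$ be uniformly bounded self-adjoint operators on $L^2(S),$ and let $R$ be a bounded self-adjoint operator on $\HH.$ We write $R^\e\sts R$ if $u^\e\wts u$ implies $R^\e u^\e\wts Ru.$

\begin{lemma}\label{lem:calculus}
Suppose that $R^\e\sts R$ and $\psi\in C(\R).$ Then:
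\begin{enumerate}
\item $\psi(R^\e)\sts\psi(R);$
\item $u^\e\sts u$ implies $\psi(R^\e)u^\e\sts\psi(R)u;$
\item $\dist(\mu,\Sp R^\e)\to0$ for every $\mu\in\Sp R.$
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (a) holds for polynomials by iteration, and in general by uniform approximation on an interval containing all the spectra. For (b), apply (a) to $\psi^2$ and use \eqref{product}:
\[
\|\psi(R^\e)u^\e\|^2=\bigl(\psi^2(R^\e)u^\e,u^\e\bigr)\to\bigl(\psi^2(R)u,u\bigr)=\|\psi(R)u\|^2.
\]
For (c), let $\delta>0$ and $\psi(t):=\max\{0,\delta-|t-\mu|\}.$ Since $\psi(R)\ne0,$ there is a test function $F$ with $\psi(R)F\neq0.$ By (b), $\psi(R^\e)J^\e F\ne0$ for small $\e,$ and hence $\dist(\mu,\Sp R^\e)<\delta.$
\end{proof}

\section{Problem formulation and splitting of the inverse}\label{sec:problem}

Let $\OO\subset\Omega$ be measurable, with $0<P(\OO)<1.$ Throughout the paper we impose the following condition. It is \cite[Assumption 3.1]{CCV19} without the lower bound on the diameters.

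\begin{assumption}\label{ass}
There is $\rho>0$ such that, for a.e.\ $\omega,$ one has $\OO_\omega=\bigcup_{k\in\mathbf N}\OO_\omega^k,$ where:

1) each $\OO^k_\omega$ is a connected open set with Lipschitz boundary and diameter at most $\rho;$

2) $\overline{\OO_\omega}=\bigcup_k\overline{\OO^k_\omega};$

3) there are pairwise disjoint bounded domains $U^k_\omega\supset\overline{\OO^k_\omega}$ and a constant $C_\omega$ such that, for all $k,$ every $w\in W^{1,2}(U^k_\omega\setminus\overline{\OO^k_\omega})$ has an extension $\widetilde w\in W^{1,2}(U^k_\omega)$ that is harmonic in $\OO^k_\omega$ and satisfies
\[
\int_{U^k_\omega}|\nabla\widetilde w|^2\le C_\omega\int_{U^k_\omega\setminus\OO^k_\omega}|\nabla w|^2.
\]
\end{assumption}

By 1), a function in $W^{1,2}(U^k_\omega)$ that vanishes a.e.\ outside $\OO^k_\omega$ belongs to $W^{1,2}_0(\OO^k_\omega),$ and on the latter space Friedrichs' inequality $\|z\|\le\rho\|\nabla z\|$ holds. In particular, the Green operators
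\[
B^k_\omega:=\bigl(-\Delta_{\OO^k_\omega}\bigr)^{-1}
\]
satisfy $0\le B^k_\omega\le\rho^2.$

Given $c=c(\omega)>0,$ let $S_0^\e$ be the union of those inclusions $\e\OO^k_\omega$ that lie in $S$ at a distance greater than $c\e$ from $\partial S.$ For small $\e,$ this union contains every inclusion that meets a given compact subset of $S.$ Let $A_1$ be a symmetric positive-definite matrix, and set $A^\e:=\e^2I$ in $S_0^\e$ and $A^\e:=A_1$ in the rest of $S.$ The self-adjoint operator $\A^\e=\A^\e(\omega)$ in $L^2(S)$ is defined by the form
\[
a^\e(u,v):=\int_SA^\e\nabla u\cdot\nabla v,\qquad u,v\in W^{1,2}_0(S).
\]
It is positive definite and has discrete spectrum. We put $G^\e:=(\A^\e)^{-1}.$

Let $Z^\e:=W^{1,2}_0(S_0^\e),$ and let $X^\e$ consist of the functions in $W^{1,2}_0(S)$ that are harmonic in $S_0^\e.$ For $z\in Z^\e$ one has $a^\e(u,z)=\e^2(\nabla u,\nabla z).$ Thus the decomposition $W^{1,2}_0(S)=Z^\e\oplus X^\e$ is orthogonal both for $a^\e$ and for the Dirichlet integral. Consequently
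\begin{equation}\label{split}
G^\e=B^\e+K^\e,
\end{equation}
where $B^\e f$ and $K^\e f$ solve the problem $a^\e(u,v)=(f,v)$ with $u,v$ restricted to $Z^\e$ and to $X^\e,$ respectively. Both operators are self-adjoint on $L^2(S).$ The first is explicit: it is the direct sum of the operators $B^k_\omega,$ rescaled to the inclusions $\e\OO^k_\omega\subseteq S_0^\e,$ and of the zero operator on $L^2(S\setminus S^\e_0).$ To estimate the second, we write $\|f\|_{-1}:=\sup\{(f,v):v\in W_0^{1,2}(S),\ \|\nabla v\|\le1\},$ so that $\|f\|_{-1}\le C\|f\|.$

\begin{lemma}\label{lem:K}
For $f\in L^2(S),$ the function $u=K^\e f$ satisfies
\begin{equation}\label{Kbounds}
\|\nabla u\|\le C\|f\|_{-1},\qquad
\bigl|a^\e(u,v)-(f,v)\bigr|\le\rho\e\|f\|\,\|\nabla v\|\quad\forall v\in W^{1,2}_0(S).
\end{equation}
In particular, $K^\e$ and $G^\e$ are uniformly bounded on $L^2(S).$
\end{lemma}

\begin{proof}
Extend $u$ by zero to $\R^n$ and put $w:=u(\e\,\cdot).$ If $\e\OO^k_\omega\subseteq S_0^\e,$ let $\widetilde w$ be the extension of the restriction of $w$ to $U^k_\omega\setminus\overline{\OO^k_\omega}$ given by Assumption \ref{ass}. Then $\widetilde w-w$ is a harmonic element of $W^{1,2}_0(\OO^k_\omega),$ so $\widetilde w=w.$ Summing the extension inequalities over the disjoint sets $U^k_\omega,$ we get
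\[
\int_{S^\e_0}|\nabla u|^2\le C_\omega\int_{S\setminus S^\e_0}|\nabla u|^2.
\]
Hence $\|\nabla u\|^2\le Ca^\e(u,u)=C(f,u),$ which gives the first bound. If $z$ is the component of $v$ in $Z^\e,$ then $a^\e(u,v)=a^\e(u,v-z)=(f,v-z)$ and $\|z\|\le\rho\e\|\nabla z\|\le\rho\e\|\nabla v\|.$ This gives the second.
\end{proof}

We now introduce the counterpart of $B^\e$ on the probability space. If $v\in W^{1,2}_0(\OO),$ then for a.e.\ $\omega$ the realisation $v_\omega$ vanishes a.e.\ outside $\OO_\omega,$ and so it restricts to an element of $W^{1,2}_0(\OO^k_\omega)$ for each $k.$ Writing $Q_r$ for the ball of radius $r$ about the origin, we deduce that $\|v_\omega\|_{L^2(Q_r)}\le\rho\|\nabla v_\omega\|_{L^2(Q_{r+\rho})}.$ Using \eqref{fubini} and letting $r\to\infty,$ we find
\begin{equation}\label{friedrichs}
\|v\|\le\rho\|Dv\|\qquad\forall v\in W^{1,2}_0(\OO).
\end{equation}
Moreover, $W^{1,2}_0(\OO)$ is dense in $L^2(\OO)$: if $f\in L^2(\OO)$ is orthogonal to it, then $f=0$ by Lemma \ref{lem:transfer} with $q=0.$ The form $\langle Du\cdot Dv\rangle$ on $W^{1,2}_0(\OO)$ therefore defines a positive-definite self-adjoint operator $-\Delta_\OO$ in $L^2(\OO).$ We set
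\[
Bf:=(-\Delta_\OO)^{-1}(\chi_\OO f),\qquad f\in L^2(\Omega).
\]
Then $0\le B\le\rho^2,$ and $0\in\Sp B$ because $P(\OO)<1.$ From now on $\mathcal D$ is enlarged so that $B\mathcal D\subseteq\mathcal D.$

\begin{lemma}\label{lem:B}
Let $f\in L^2(\Omega).$ For a.e.\ $\omega,$ the function $(Bf)_\omega$ vanishes outside $\OO_\omega,$ and $(Bf)_\omega=B^k_\omega f_\omega$ in $\OO^k_\omega$ for all $k.$
\end{lemma}

\begin{proof}
Put $u:=Bf\in W^{1,2}_0(\OO).$ As we have seen, $u_\omega$ vanishes outside $\OO_\omega$ and restricts to an element of each $W^{1,2}_0(\OO^k_\omega).$ By Lemma \ref{lem:transfer} with $q=Du,$ it satisfies $-\Delta u_\omega=f_\omega$ in $\OO_\omega.$
\end{proof}

\section{Limit operator and two-scale resolvent convergence}\label{sec:limit}

Put $M:=\chi_{\Omega\setminus\OO}A_1,$ and define the symmetric matrix $\Ah$ by
\[
\Ah\xi\cdot\xi:=\inf_{\varphi\in W^{1,2}(\Omega)}\bigl\|M^{1/2}(\xi+D\varphi)\bigr\|^2,\qquad\xi\in\R^n.
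\]
Let $w_\xi$ be the projection of $M^{1/2}\xi$ onto the orthogonal complement of $\{M^{1/2}D\varphi:\varphi\in W^{1,2}(\Omega)\}$ in $L^2(\Omega)^n.$ Then $\Ah\xi\cdot\zeta=(w_\xi,w_\zeta)=(w_\xi,M^{1/2}\zeta).$ Hence, for fixed $\xi$ and a minimising sequence $(\varphi_j),$ the flux $q:=M^{1/2}w_\xi$ satisfies
\begin{equation}\label{flux}
M(\xi+D\varphi_j)\to q\ \text{ in }L^2(\Omega)^n,\qquad\langle q\rangle=\Ah\xi,\qquad\langle q\cdot D\varphi\rangle=0\quad\forall\varphi\in W^{1,2}(\Omega).
\end{equation}
By Lemma \ref{lem:transfer} with $E=\Omega,$ almost all realisations of $q$ are divergence-free.

\begin{lemma}\label{lem:stiff}
The matrix $\Ah$ is positive definite. Let $K_0$ be the compact inverse of the Dirichlet operator $\A_1^{\rm hom}:=-\dv\Ah\nabla$ in $L^2(S).$ Then, for a.e.\ $\omega,$
\[
f^\e\rightharpoonup f\ \text{ in }L^2(S)\quad\Longrightarrow\quad K^\e f^\e\to K_0f\ \text{ in }L^2(S).
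\]
\end{lemma}

\begin{proof}
Put $u^\e:=K^\e f^\e$ and $\sigma^\e:=A^\e\nabla u^\e.$ By \eqref{Kbounds}, along a subsequence $u^\e\to u$ weakly in $W^{1,2}_0(S)$ and strongly in $L^2(S),$ while $\sigma^\e\rightharpoonup\sigma$ in $L^2(S)^n,$ with $-\dv\sigma=f.$ We show that $\sigma=\Ah\nabla u.$

Let $\eta\in C_0^\infty(S),$ let $\xi$ be a coordinate vector, and take $q,$ $\varphi_j$ from \eqref{flux}. For fixed $j,$ the functions $v^\e:=\e\eta\,(\varphi_j)_\omega(\cdot/\e)$ are bounded in $W^{1,2}_0(S)$ and tend to zero in $L^2(S),$ by \eqref{ergodic}. So \eqref{Kbounds} gives $(\sigma^\e,\nabla v^\e)\to0,$ and therefore
\[
\int_S\eta\,\sigma^\e\cdot(\xi+D\varphi_j)_\omega(x/\e)\,dx\to\int_S\eta\,\sigma\cdot\xi.
\]
Since $q_\omega$ is divergence-free, we also have
\[
\int_S\eta\,\nabla u^\e\cdot q_\omega(x/\e)\,dx=-\int_Su^\e\,\nabla\eta\cdot q_\omega(x/\e)\,dx
\to-\int_Su\,\nabla\eta\cdot\Ah\xi=\int_S\eta\,\Ah\nabla u\cdot\xi.
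\]
For small $\e$ one has $|A^\e-M_\omega(\cdot/\e)|\le\e^2$ on $\supp\eta.$ Subtract the two left-hand sides, and use the Cauchy--Schwarz inequality and \eqref{ergodic}, to obtain
\[
\biggl|\int_S\eta\,(\sigma-\Ah\nabla u)\cdot\xi\biggr|\le C\,\bigl\|M(\xi+D\varphi_j)-q\bigr\|,
\]
with $C$ independent of $j.$ Letting $j\to\infty,$ we conclude that $-\dv\Ah\nabla u=f.$

Apply this with $f^\e=f=-\Delta v,$ where $v\in C_0^\infty(S).$ By \eqref{Kbounds}, $\|\nabla u\|\le C\|\nabla v\|,$ and so
\[
\|\nabla v\|^2=(f,v)=(\nabla u,\Ah\nabla v)\le C\|\nabla v\|\,\|\Ah\nabla v\|.
\]
If $\Ah\xi=0$ for some $\xi\ne0,$ this fails for $v=\eta\sin(t\xi\cdot x)$ with $\eta\neq0$ and $t$ large. Thus $\Ah$ is positive definite. Returning to general $f^\e,$ we see that $u=K_0f,$ whichever subsequence was chosen.
\end{proof}

The limit operator of \cite{CCV19} acts in the closed subspace $H:=L^2(S)+L^2(S\times\OO)$ of $\HH,$ the sum being direct because $P(\OO)<1.$ On the dense subspace $V:=W^{1,2}_0(S)+L^2(S,W^{1,2}_0(\OO))$ of $H,$ consider the form
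\[
a(u_0+u_1,v_0+v_1):=\int_S\Ah\nabla u_0\cdot\nabla v_0+\int_{S\times\OO}Du_1\cdot Dv_1.
\]
By Lemma \ref{lem:stiff} and \eqref{friedrichs}, it makes $V$ a Hilbert space continuously embedded in $H.$ It therefore defines a positive-definite self-adjoint operator $\A$ in $H.$ Let $\mathcal P$ be the orthogonal projection of $\HH$ onto $H.$ The problem $a(u,v)=(f,v),$ $v\in V,$ decouples into one for $u_0$ and one for $u_1,$ which gives the analogue of \eqref{split}:
\begin{equation}\label{split0}
G:=\A^{-1}\mathcal P=B+K,\qquad Kf:=K_0\langle f\rangle.
\end{equation}
Here $B$ acts on $\HH$ in the variable $\omega$ only, which does not alter its spectrum, and $K$ is compact and self-adjoint. Note that a number $\lambda>0$ is in the spectrum of $\A^\e,$ $\A$ or $-\Delta_\OO$ if and only if $1/\lambda$ is in the spectrum of $G^\e,$ $G$ or $B,$ respectively.

\begin{proposition}\label{prop:conv}
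For a.e.\ $\omega$ one has $B^\e\sts B$ and $G^\e\sts G.$
\end{proposition}

\begin{proof}
Let $F=\eta f,$ where $\eta\in C_0^\infty(S)$ and $f\in\mathcal D.$ Define $\eta^\e$ by replacing $\eta,$ on each inclusion $\e\OO^k_\omega,$ with its value at one point of that inclusion. Then $|\eta^\e-\eta|\le C\e,$ and for small $\e$ the function $\eta^\e$ vanishes on the inclusions not contained in $S_0^\e.$ By Lemma \ref{lem:B},
\[
B^\e\bigl(\eta^\e f_\omega(\cdot/\e)\bigr)=\eta^\e\,(Bf)_\omega(\cdot/\e)\quad\text{in }S.
\]
Hence $\|B^\e J^\e F-J^\e BF\|\to0.$ If $u^\e\wts u,$ it follows that
\[
(B^\e u^\e,J^\e F)=(u^\e,J^\e BF)+o(1)\to(u,BF)=(Bu,F).
\]
Thus $B^\e\sts B.$ By \eqref{basic} and Lemma \ref{lem:stiff}, we also have $K^\e u^\e\sts Ku,$ and it remains to add the two terms.
\end{proof}

\begin{theorem}\label{thm:resolvent}
For a.e.\ $\omega$ the following holds. If $\lambda<0$ and $f^\e\wts f,$ then
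\[
(\A^\e-\lambda)^{-1}f^\e\wts(\A-\lambda)^{-1}\mathcal Pf=u_0+u_1,
\]
and the convergence is strong if $f^\e\sts f.$ The limit is the unique element of $V$ satisfying
\begin{align*}
&\int_S\Ah\nabla u_0\cdot\nabla v_0-\lambda\int_S\bigl(u_0+\langle u_1\rangle\bigr)v_0=\int_S\langle f\rangle v_0
&&\forall v_0\in W^{1,2}_0(S),\\
&\int_\OO Du_1(x,\cdot)\cdot Dv_1-\lambda\int_\OO\bigl(u_0(x)+u_1(x,\cdot)\bigr)v_1=\int_\OO f(x,\cdot)v_1
&&\forall v_1\in W^{1,2}_0(\OO),\ \text{a.e. }x\in S.
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:calculus} to $G^\e\sts G$ with $\psi(t)=t/(1+|\lambda t|).$ The two equations restate the identity $a(u,v)-\lambda(u,v)=(f,v),$ $v\in V,$ for $u=u_0+u_1.$
\end{proof}

\section{Spectra of the inclusions}\label{sec:inclusions}

In this section we show that every eigenvalue of every inclusion is seen by $-\Delta_\OO.$ For a rational ball $Q,$ put $g_Q(\omega):=|Q\cap\OO_\omega|,$ which is bounded and, by Fubini's theorem, measurable. Let $\mathcal G\subset L^2(\Omega)$ be the countable set of finite products of these functions, including the empty product $1.$

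\begin{lemma}\label{lem:dense}
For a.e.\ $\omega$ and all $k,$ the realisations $f_\omega,$ $f\in\mathcal G,$ span a dense subspace of $L^2(\OO^k_\omega).$
\end{lemma}

\begin{proof}
The functions $(g_Q)_\omega(x)=|(x+Q)\cap\OO_\omega|$ are continuous. By the Stone--Weierstrass theorem, it suffices to check that they separate the points of $\overline{\OO^k_\omega}.$ Suppose that they all agree at two points $x$ and $x+h$ of this set. Then $\chi_{\OO_\omega}(x+\cdot)$ and $\chi_{\OO_\omega}(x+h+\cdot)$ have equal integrals over all rational balls, so they coincide a.e. As $\OO_\omega$ is open, it follows that $\overline{\OO_\omega}+h=\overline{\OO_\omega}.$ The connected sets $\overline{\OO^k_\omega}+mh,$ $m\in\mathbf Z,$ thus lie in $\overline{\OO_\omega},$ and consecutive ones share the point $x+(m+1)h.$ Their union is a connected subset of the disjoint union of the open sets $U^l_\omega,$ so it lies in the bounded set $U^k_\omega.$ Hence $h=0.$
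\end{proof}

\begin{theorem}\label{thm:inclusions}
For a.e.\ $\omega$ one has $\Sp B^\e\subseteq\Sp B$ for all $\e,$ and
\begin{equation}\label{complete}
\Sp(-\Delta_\OO)=\overline{\bigcup_{k}\Sp\bigl(-\Delta_{\OO^k_\omega}\bigr)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi(t):=\dist(t,\Sp B),$ and choose polynomials $p_j$ with $|p_j-\psi|\le2^{-j}$ on $[0,\rho^2].$ Since $\psi(B)=0,$ we have $\|p_j(B)\|\le2^{-j}.$ Let $f\in\mathcal G.$ By \eqref{fubini}, for each ball $Q$ the sum $\sum_j\|(p_j(B)f)_\omega\|^2_{L^2(Q)}$ has finite expectation. So, for a.e.\ $\omega,$ one has $(p_j(B)f)_\omega\to0$ in $L^2_{\rm loc}(\R^n).$ On the other hand, repeated use of Lemma \ref{lem:B} gives, for a.e.\ $\omega,$
\[
(p_j(B)f)_\omega=p_j(B^k_\omega)f_\omega\quad\text{in }\OO^k_\omega\qquad\forall j,k.
\]
Letting $j\to\infty,$ we obtain $\psi(B^k_\omega)f_\omega=0$ for all $k.$ As $\mathcal G$ is countable, this holds for all $f\in\mathcal G$ on one set of full measure. By Lemma \ref{lem:dense}, $\psi(B^k_\omega)=0,$ that is, $\Sp B^k_\omega\subseteq\Sp B.$

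Let $\Sigma_\omega$ be the closure of $\{0\}\cup\bigcup_k\Sp B^k_\omega.$ We have shown that $\Sigma_\omega\subseteq\Sp B,$ and the explicit form of $B^\e$ gives $\Sp B^\e\subseteq\Sigma_\omega.$ The latter inclusion, Proposition \ref{prop:conv} and Lemma \ref{lem:calculus}(c) yield $\Sp B\subseteq\Sigma_\omega.$ Thus $\Sp B=\Sigma_\omega,$ and taking reciprocals gives \eqref{complete}.
\end{proof}

\section{Convergence of spectra}\label{sec:spectra}

The relation that is assumed in \cite[Section 6]{CCV19} follows from \eqref{split0} by Weyl's argument for compact perturbations.

\begin{lemma}\label{lem:weyl}
One has $\Sp(-\Delta_\OO)\subseteq\Sp\A.$
\end{lemma}

\begin{proof}
Let $\mu\in\Sp B.$ Choose unit vectors $f_j\in L^2(\Omega)$ with $(B-\mu)f_j\to0,$ and an orthonormal sequence $(\eta_j)$ in $L^2(S).$ Since $K_0$ is compact,
\[
(G-\mu)(\eta_jf_j)=\eta_j\,(B-\mu)f_j+\langle f_j\rangle K_0\eta_j\to0.
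\]
Hence $\mu\in\Sp G.$
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for a.e.\ $\omega$ the spectra of $\A^\e(\omega)$ converge to $\Sp\A$ in the Hausdorff sense:
\begin{enumerate}
\item for every $\lambda\in\Sp\A$ there are $\lambda^\e\in\Sp\A^\e(\omega)$ with $\lambda^\e\to\lambda;$
\item if $\lambda^\e\in\Sp\A^\e(\omega)$ and $\lambda^\e\to\lambda\in\R,$ then $\lambda\in\Sp\A.$
\end{enumerate}
Furthermore, suppose that $\A^\e(\omega)u^\e=\lambda^\e u^\e,$ $\|u^\e\|=1,$ and $\lambda^\e\to\lambda\in\R\setminus\Sp(-\Delta_\OO).$ Then a subsequence of $(u^\e)$ converges strongly two-scale to a normalised eigenfunction of $\A$ with eigenvalue $\lambda.$
\end{theorem}

\begin{proof}
Claim (a) is Lemma \ref{lem:calculus}(c) for $G^\e\sts G.$ Claim (b) follows from Lemma \ref{lem:weyl} if $\lambda\in\Sp(-\Delta_\OO),$ and otherwise from the statement on eigenfunctions, which we now prove.

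The operators $G^\e$ are uniformly bounded, so $\lambda>0$ and $\mu^\e:=1/\lambda^\e\to\mu:=1/\lambda\notin\Sp B.$ By \eqref{split},
\[
(\mu^\e-B^\e)u^\e=K^\e u^\e.
\]
Pass to a subsequence such that $u^\e\rightharpoonup\bar u$ in $L^2(S).$ By Lemma \ref{lem:stiff}, $K^\e u^\e\to K_0\bar u$ in $L^2(S).$ Choose $\psi\in C(\R)$ equal to $(\mu-t)^{-1}$ on $\Sp B.$ Since $\Sp B^\e\subseteq\Sp B$ by Theorem \ref{thm:inclusions}, the operator $\mu^\e-B^\e$ is invertible for small $\e,$ and $\|(\mu^\e-B^\e)^{-1}-\psi(B^\e)\|\to0.$ Hence $\|u^\e-\psi(B^\e)K_0\bar u\|\to0,$ and Lemma \ref{lem:calculus}(b) gives
\[
u^\e\sts u:=(\mu-B)^{-1}K_0\bar u.
\]
In particular $\|u\|=1,$ and $\bar u=\langle u\rangle$ by \eqref{basic}. Thus $(\mu-B)u=Ku.$ This says that $Gu=\mu u,$ or equivalently $\A u=\lambda u.$
\end{proof}

\section{Spectrum of the limit operator and an example}\label{sec:beta}

The splitting also gives the description of $\Sp\A$ that was found for examples in \cite{CCV19} and in general in \cite{CCV21}. For $\lambda\in(0,\infty)\setminus\Sp(-\Delta_\OO),$ put $b:=(\lambda^{-1}-B)^{-1}1.$ The mean of $b$ is the Zhikov function
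\[
\beta(\lambda):=\langle b\rangle=\lambda+\lambda^2\bigl\langle(-\Delta_\OO-\lambda)^{-1}\chi_\OO\bigr\rangle.
\]

\begin{proposition}
One has
\[
\Sp\A=\Sp(-\Delta_\OO)\cup\bigl\{\lambda\in(0,\infty)\setminus\Sp(-\Delta_\OO):\ \beta(\lambda)\in\Sp\A_1^{\rm hom}\bigr\}.
\]
\end{proposition}

\begin{proof}
In view of Lemma \ref{lem:weyl}, we may take $\mu=1/\lambda\notin\Sp B.$ By the Fredholm alternative, $\mu\in\Sp G$ if and only if $u=(\mu-B)^{-1}Ku$ has a non-zero solution. The solutions are exactly the products $u=u_0(x)b(\omega)$ with $u_0=\beta(\lambda)K_0u_0.$
\end{proof}

As an example, let $n\ge2,$ and shift the lattice $\mathbf Z^n$ by a vector uniformly distributed in the unit cube. At each of its points centre a ball, the radii being independent of each other and of the shift, with a common law whose support $\mathcal R$ is a compact subset of $(0,1/2).$ Assumption \ref{ass} holds, with $U^k_\omega$ obtained by dilating each ball by the factor $(2\max\mathcal R)^{-1}.$ The radii are almost surely dense in $\mathcal R.$ Therefore, if $\nu_j$ are the Dirichlet eigenvalues of the unit ball, \eqref{complete} gives
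\[
\Sp(-\Delta_\OO)=\bigl\{\nu_j/r^2:\ j\in\mathbf N,\ r\in\mathcal R\bigr\}.
\]
By Theorem \ref{thm:main}, the spectra of $\A^\e(\omega)$ converge almost surely to the union of this set and the set of solutions of $\beta(\lambda)\in\Sp\A_1^{\rm hom}.$

\end{document}
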